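# Spectra of Beurling–Fourier algebras for arbitrary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghandehari, Lee, Ludwig, Spronk and Turowska identified the spectrum of a Beurling–Fourier algebra with a subset of the complexification of the group, for particular weights on particular Lie groups. We prove this identification for every weight on a class of groups containing all of theirs. The class includes all connected nilpotent Lie groups and all connected covering groups of $\mathbb R^m\rtimes\mathbb T^d$. We also show that the identification fails for some weight on every connected Lie group of exponential growth, where the spectrum can be infinite-dimensional. This disproves a conjecture of Giselsson and Turowska.

## 1. Introduction

Let $G$ be a connected Lie group with Lie algebra $\mathfrak g$ and left regular representation $\lambda$ on $\mathcal H=L^2(G)$. The coproduct of $VN(G)$ is
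$$\Gamma(a)=U^*(a\otimes1)U,\qquad (U\zeta)(x,s)=\zeta(x,xs).$$
We use the same formula for unbounded operators.

A *weight* is a positive injective self-adjoint operator $W$ affiliated with $VN(G)$ such that, with $D=\operatorname{dom}W$,
$$D\odot D\subset\operatorname{dom}\Gamma(W),\qquad \|\Gamma(W)\zeta\|\le\|(W\otimes W)\zeta\|\quad(\zeta\in D\odot D).\tag{1.1}$$
Here $\odot$ is the algebraic tensor product. This agrees with the definition in [GLLST] for bounded-below weights and for strong weights, which include all the weights constructed there.

The operator $\Gamma(W)(W^{-1}\otimes W^{-1})$ extends to a contractive 2-cocycle $\Omega$, which defines the Beurling–Fourier algebra $A(G,W)$. By [GLLST, §3.2], its spectrum consists of the operators
$$T=\sigma W:D\to\mathcal H,\qquad 0\ne\sigma\in VN(G),\quad \Gamma(\sigma)\Omega=\sigma\otimes\sigma .$$
We call $T$, or $\sigma$, a *character*. Equivalently, $T\neq0$ commutes with right translations, satisfies $\|T\xi\|\le C\|W\xi\|$, and
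$$\Gamma(T)(\xi\otimes\eta)=T\xi\otimes T\eta\qquad(\xi,\eta\in D).\tag{1.2}$$

The complexification of $G$ is represented by the closed operators
$$S(g,X)=\lambda(g)e^{i\partial\lambda(X)}\qquad(g\in G,\ X\in\mathfrak g).$$
Let $\mathfrak g_W$ be the set of $X\in\mathfrak g$ such that $D\subset\operatorname{dom}e^{i\partial\lambda(X)}$ and $\|e^{i\partial\lambda(X)}\xi\|\le C\|W\xi\|$ on $D$ for some $C$. Call $G$ *tame* if, for every weight, every character is a restriction of some $S(g,X)$.

### Known results

Ludwig, Spronk and Turowska [LST] treated central weights on compact groups. The main theorems of [GLLST] determine the spectrum for several families of weights on compact groups, the Heisenberg groups $\mathbb H$ and $\mathbb H_r$, the motion group $E(2)$ and its cover $\widetilde E(2)$. In the non-compact cases these are weights extended from abelian subgroups and, on $E(2)$, the weights $e^{t\sqrt{-\Delta}}$. That paper also treats the standard polynomial weights on all connected Lie groups. It asks what happens for the $ax+b$ group and for semisimple groups.

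The strongest general results I know are due to Giselsson and Turowska [GT]. They embed the spectrum in the complexification in a range of cases, notably for all bounded-below weights on [SIN]-groups, and for weights on arbitrary groups that are extended from abelian or compact subgroups. Their proof rests on the identity
$$\kappa(\sigma)\sigma=\kappa(\omega)\omega,\qquad \omega=W^{-1},\tag{1.3}$$
where $\kappa$ is the antipode. They conjecture that it holds for every character of every bounded-below weight. Lee and Lee [LL] realize characters as evaluations on analytic subalgebras, for weights extended from abelian subgroups.

Non-abelian connected nilpotent groups, $E(2)$ and $\widetilde E(2)$ are not [SIN]-groups.

### New results

**Theorem A.** *Let $G$ be a connected Lie group such that either*

1. *$\mathfrak g$ is the direct sum of a compact and a nilpotent Lie algebra, or*
2. *$G$ is a covering group of a semidirect product $\mathbb R^m\rtimes\mathbb T^d$.*

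*Then for every weight $W$, the map $(g,X)\mapsto S(g,X)|_D$ is a bijection*
$$G\times\mathfrak g_W\longrightarrow\operatorname{Spec}A(G,W).$$

The theorem assumes no smoothness, centrality or subgroup structure of $W$. Some hypothesis on $G$ is necessary. Recall that $G$ has polynomial growth if all operators $\operatorname{ad}X$ have purely imaginary spectrum, and exponential growth otherwise [Gu, J].

**Theorem B.** *Every connected Lie group of exponential growth has a weight $W\ge1$, with $C_c^\infty(G)\subset\operatorname{dom}W$, such that $\operatorname{Spec}A(G,W)$ contains a Hilbert cube of non-closable characters. None of these is a restriction of an operator $S(g,X)$, and each violates (1.3).*

This spectrum admits no continuous injection into any finite-dimensional manifold. Theorem B applies to the $ax+b$ group and to all non-compact connected semisimple groups.

**Corollary C.** *Let $G$ be a connected Lie group that is exponential solvable, or reductive, or of dimension at most $3$. Then $G$ is tame if and only if it has polynomial growth.*

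The subgroup formula of [GLLST] extends as follows.

**Corollary D.** *Let $G$ be any connected Lie group and $H$ a closed subgroup as in Theorem A. Let $W_H$ be any weight for $H$, and let $W=\iota(W_H)$, where $\iota:VN(H)\to VN(G)$ is the canonical embedding. Then*
$$\operatorname{Spec}A(G,W)=\{S(g,X)|_D:\ g\in G,\ X\in\mathfrak h_{W_H}\}.$$

We do not classify the remaining groups of polynomial growth.

## 2. Preliminaries

**Reductions.** Each $S=S(g,X)$ satisfies $\Gamma(S)=S\otimes S$. Hence $S|_D$ is a character exactly when $X\in\mathfrak g_W$. Theorem A therefore amounts to tameness together with injectivity, and injectivity follows from this property:

**(U)** If $S(g,X)$ and $S(\tilde g,\tilde X)$ agree on a dense subspace, then $(g,X)=(\tilde g,\tilde X)$.

To prove tameness we may assume that $W$ is bounded below. Indeed, $(1+W^2)^{1/2}$ has domain $D$ and satisfies (1.1), and by (1.2) every character for $W$ is a character for it. When $W$ is bounded below, we call $\omega=W^{-1}\in VN(G)$ a *weight inverse*.

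**A matrix inequality.** Douglas' lemma [D] says that $bb^*\le cc^*$ if and only if $b=c\,\Omega$ for a contraction $\Omega$. In that case $\operatorname{ran}b\subset\operatorname{ran}c$. Put
$$B(\omega,\sigma)=\binom{\omega}{\sigma}\binom{\omega}{\sigma}^{*},\qquad B\boxtimes B'=[B_{ij}\otimes B'_{ij}]_{i,j=1,2}.$$
Then $B(\omega,\sigma)\boxtimes B(\omega',\sigma')=B(\omega\otimes\omega',\sigma\otimes\sigma')$.

**Lemma 2.1.** *Let $\omega,\sigma\in VN(G)$, with $\omega$ positive and injective, and let $B=B(\omega,\sigma)$. Then $B\boxtimes B\le\Gamma(B)$ if and only if $\omega$ is a weight inverse and $\sigma$ is zero or a character.*

*Proof.* By Douglas' lemma, the inequality says that a single contraction $\Omega$ satisfies both $\Gamma(\omega)\Omega=\omega\otimes\omega$ and $\Gamma(\sigma)\Omega=\sigma\otimes\sigma$. ∎

Our induction carries one more property:

**(E)** There is a state $\varepsilon$ on $VN(G)$ such that $\varepsilon(\lambda(f))=\int f$ for all $f\in L^1(G)$, and $\varepsilon(\omega^2)>0$ for every weight inverse $\omega$.

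**Lemma 2.2.** *A compact connected Lie group is tame and has (U) and (E).*

*Proof.* Here $VN(G)$ is a product of matrix algebras indexed by $\pi\in\widehat G$, and each block $\omega_\pi$ is invertible. For a character $\sigma$, the family $(\sigma_\pi\omega_\pi^{-1})_\pi$ is a nonzero multiplicative functional on the trigonometric polynomials. By Chevalley's theorem [BtD, III.8], it equals $(\pi(g)e^{i\,d\pi(X)})_\pi$ for a unique $(g,X)$. This proves tameness. It also proves (U), since a dense subspace projects onto each isotypic component. For (E), take the vector state of the constant function. ∎

## 3. Central extensions

**Proposition 3.1.** *Let $Z$ be a closed central subgroup of a unimodular connected Lie group $G$, and let $Q=G/Z$.*

(a) *If $Q$ has (E), so does $G$.*

(b) *If $Q$ is tame, and either $Q$ has (E) or $Z$ is discrete, then $G$ is tame.*

(c) *If $Q$ has (U), so does $G$.*

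The proof restricts a weight and a character to the trivial central character. This point usually has measure zero in $\widehat Z$, so we take a limit of averages in the inequality of Lemma 2.1.

### Decomposition over $\widehat Z$

For $\chi\in\widehat Z$, let $\mathcal H_\chi$ be the space of functions on $G$ with $\xi(xz)=\overline{\chi(z)}\xi(x)$ and $|\xi|\in L^2(Q)$. A Borel section $j:Q\to G$ identifies each $\mathcal H_\chi$ with $\mathcal K=L^2(Q)$. Fourier transformation along $Z$ gives $\mathcal H=L^2(\widehat Z;\mathcal K)$.

The left and right regular representations decompose into representations $\lambda_\chi$ and $\rho_\chi$, with $\lambda_\chi(z)=\chi(z)$ for $z\in Z$. By dominated convergence, they depend strongly continuously on $\chi$. At $\chi=1$ they are the regular representations of $Q$. Every $a\in VN(G)$ is a bounded measurable field $(a_\chi)$.

The formula $\zeta\mapsto\zeta(x,xs)$ defines a unitary $\mathcal H_\chi\otimes\mathcal H_\psi\to\mathcal H_{\chi\psi}\otimes\mathcal H_\psi$. On $\mathcal K\otimes\mathcal K$ it is
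$$(U_\psi\zeta)(p,q)=\overline{\psi\big(j(pq)^{-1}j(p)j(q)\big)}\,\zeta(p,pq).$$
This is independent of $\chi$ and strongly continuous in $\psi$. Put $\Gamma_\psi(b)=U_\psi^*(b\otimes1)U_\psi$. Then $\Gamma_1$ extends the coproduct of $VN(Q)$, and
$$\Gamma_\psi(\lambda_{\chi\psi}(x))=\lambda_\chi(x)\otimes\lambda_\psi(x).\tag{3.1}$$
By normality, $\Gamma(a)_{\chi,\psi}=\Gamma_\psi(a_{\chi\psi})$ almost everywhere, for each $a\in VN(G)$. The fibres $S_\chi=\lambda_\chi(g)e^{i\partial\lambda_\chi(X)}$ of $S(g,X)$ are defined for every $\chi$, and (3.1) gives
$$\Gamma_\psi(S_{\chi\psi})=S_\chi\otimes S_\psi.\tag{3.2}$$

Let $\mu_n$ be the normalized Haar measures on a decreasing base of compact neighbourhoods of $1\in\widehat Z$. Along a fixed free ultrafilter, take the weak* limit
$$E(a)=\lim_n\int a_\chi\,d\mu_n(\chi).$$
The map $E$ is unital and completely positive. Since $a_\chi$ commutes with $\rho_\chi(x)$, and the unitaries $\rho_\chi(x)$ converge strongly to $\rho_1(x)$ as $\chi\to1$, we have $E(a)\in VN(Q)$. Also $E(\lambda(f))=\lambda_1(f)$ for $f\in L^1(G)$.

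**Lemma 3.2.** *Let $\omega$ be a weight inverse for $G$, let $\sigma$ be a character, and put $B=B(\omega,\sigma)$ and $B'=E(B)$. For almost all $\chi$ and almost all $\psi$,*
$$B_\chi\boxtimes B'\le\Gamma_1(B_\chi),\tag{3.3}$$
$$B_{\bar\psi}\boxtimes B_\psi\le\Gamma_\psi(B').\tag{3.4}$$
*Moreover $B'=B(\omega',\sigma')$, where $\omega'$ is a weight inverse for $Q$ and $\sigma'$ is zero or a character for $\omega'$.*

*Proof.* Lemma 2.1 gives
$$B_\chi\boxtimes B_\psi\le\Gamma_\psi(B_{\chi\psi})\quad\text{for a.e. }(\chi,\psi).\tag{3.5}$$
Fix $\zeta\in(\mathcal K\otimes\mathcal K)^2$ and $0\le h\in C_c(\widehat Z)$.

Test (3.5) on $\zeta$ and integrate against $h(\chi)\,d\chi$. The left side becomes a fixed normal functional evaluated at $B_\psi$. The right side becomes
$$\int h(\chi\bar\psi)\langle\Gamma_\psi(B_\chi)\zeta,\zeta\rangle\,d\chi,$$
which is continuous in $\psi$. Integrate against $d\mu_n(\psi)$ and pass to the limit. Since $h$ is arbitrary and $\mathcal K$ is separable, we obtain (3.3).

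Next write (3.5) as $B_{\theta\bar\psi}\boxtimes B_\psi\le\Gamma_\psi(B_\theta)$. Test on $\zeta$ and integrate against $h(\psi)\,d\psi$. Now the right side is a fixed normal functional evaluated at $B_\theta$. The left side is a sum of four terms of the form
$$\int h(\psi)\big\langle(a_{\theta\bar\psi}\otimes1)\zeta_l,\ (1\otimes a_\psi^*)\zeta_k\big\rangle\,d\psi,\qquad a=B_{kl}.$$
Each is the convolution of a bounded vector function with an integrable one, so it is continuous in $\theta$. Integrating against $d\mu_n(\theta)$ and passing to the limit gives (3.4).

Both sides of (3.3) are normal in $B_\chi$. Averaging once more therefore gives
$$B'\boxtimes B'\le\Gamma_1(B').\tag{3.6}$$

Write $B'^{1/2}=\binom{c_1}{c_2}$, with rows $c_i\in M_{1,2}(VN(Q))$. The $(1,1)$ entry of (3.4) shows that $\omega'=(c_1c_1^*)^{1/2}$ is injective.

We claim that $\ker c_1\subset\ker c_2$. Choose $\chi$ such that (3.3) holds, $\omega_\chi$ is injective and $\sigma_\chi\ne0$. If $c_1y=0$, then for all $\xi$ Douglas' lemma gives
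$$(0,\ \sigma_\chi\xi\otimes c_2y)\in\operatorname{ran}\binom{\Gamma_1(\omega_\chi)}{\Gamma_1(\sigma_\chi)}.$$
As $\Gamma_1(\omega_\chi)$ is injective, $c_2y=0$.

Take the polar decomposition $c_1=\omega'v$, so that $vv^*=1$, and put $\sigma'=c_2v^*$. By the claim, $c_2=\sigma'v$. Thus $B'=B(\omega',\sigma')$, and (3.6) and Lemma 2.1 finish the proof. ∎

### Proof of Proposition 3.1

**(a)** Lemma 3.2 with $\sigma=\omega$ shows that $E(\omega^2)$ is the square of a weight inverse for $Q$. If $\varepsilon$ is a state as in (E) for $Q$, then $\varepsilon\circ E$ is one for $G$.

**(b)** Keep the notation of Lemma 3.2. We first show that $\sigma'\ne0$.

Suppose $Q$ has (E). Normal states of $VN(Q)$ are vector states and are weak* dense in all states. So there is a net of unit vectors $\phi_i\in\mathcal K$ whose vector states converge to $\varepsilon$. For $\xi\in\mathcal K$,
$$\langle\xi\otimes\phi_i,U_1(\xi\otimes\phi_i)\rangle=\langle\lambda_Q(|\xi|^2)\phi_i,\phi_i\rangle\to\|\xi\|^2.$$
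Hence $\|U_1(\xi\otimes\phi_i)-\xi\otimes\phi_i\|\to0$. If $\sigma'=0$, testing (3.3) on $(\xi_1\otimes\phi_i,\xi_2\otimes\phi_i)$ gives
$$\varepsilon(\omega'^2)\,B(\omega_\chi,0)\le B(\omega_\chi,\sigma_\chi).$$
Since $\varepsilon(\omega'^2)>0$, every pair $(\omega_\chi\xi,0)$ lies in the range of $\binom{\omega_\chi}{\sigma_\chi}$. Then $\sigma_\chi=0$ almost everywhere, a contradiction.

Suppose instead that $Z$ is discrete, so that $\widehat Z$ is compact. The set $\Sigma=\{\chi:\sigma_\chi\ne0\}$ has positive measure. By the $(2,2)$ entry of (3.5), for a.e. $\chi\in\Sigma$ we have $\chi\Sigma\subset\Sigma$ up to null sets. Equality follows because the measure is finite. So $\Sigma$ is essentially contained in the closed subgroup stabilizing $1_\Sigma\in L^1(\widehat Z)$. Being invariant under that subgroup, $\Sigma$ essentially equals it. In particular $\Sigma$ is essentially symmetric, and the $(2,2)$ entry of (3.4) gives $\sigma'\ne0$.

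Since $Q$ is tame, $\sigma'=S_1\omega'$ for some $S=S(g,X)$, where we have lifted the parameters from $Q$ to $G$. By (3.4), (3.2) and Douglas' lemma, for a.e. $\psi$ and all $\xi,\eta\in\mathcal K$,
$$(\omega_{\bar\psi}\xi\otimes\omega_\psi\eta,\ \sigma_{\bar\psi}\xi\otimes\sigma_\psi\eta)\in\operatorname{graph}\Gamma_\psi(S_1)=\operatorname{graph}(S_{\bar\psi}\otimes S_\psi).$$
If a nonzero elementary tensor lies in the domain of a tensor product of injective positive operators, then each factor lies in the corresponding domain, by the spectral theorem and Tonelli's theorem. Hence $\operatorname{ran}\omega_\psi\subset\operatorname{dom}S_\psi$, and
$$S_{\bar\psi}\omega_{\bar\psi}\xi\otimes S_\psi\omega_\psi\eta=\sigma_{\bar\psi}\xi\otimes\sigma_\psi\eta .$$
The left side is nonzero when $\xi,\eta\ne0$. Therefore
$$\sigma_\psi=c(\psi)S_\psi\omega_\psi\quad\text{a.e.}$$
for a measurable function $c:\widehat Z\to\mathbb C^\times$.

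By (3.5) and (3.2), the pair $(\omega_\chi\xi\otimes\omega_\psi\eta,\sigma_\chi\xi\otimes\sigma_\psi\eta)$ lies in the graph of $c(\chi\psi)S_\chi\otimes S_\psi$. Thus $c(\chi\psi)=c(\chi)c(\psi)$ for a.e. $(\chi,\psi)$. Such a function agrees a.e. with a continuous homomorphism [Z, Appendix B]. By Pontryagin duality,
$$c(\chi)=\chi(z)e^{i\,d\chi(Y)}$$
for some $z\in Z$ and some $Y$ in the Lie algebra of $Z$. The operators $c(\chi)S_\chi$ are the fibres of $S(gz,X+Y)$. So $\sigma=S(gz,X+Y)\,\omega$, as required.

**(c)** Suppose $S=S(g,X)$ and $\tilde S=S(\tilde g,\tilde X)$ agree on a dense subspace. The intersection of their graphs is the graph of a closed densely defined operator $R$ affiliated with $VN(G)$. With $b=(1+R^*R)^{-1/2}$ we have $Sb=\tilde Sb$. So for a.e. $\chi$, the operators $S_\chi$ and $\tilde S_\chi$ agree on the dense space $\operatorname{ran}b_\chi$.

By (3.2) with $\chi=\bar\psi$, the operators $S_1\otimes1$ and $\tilde S_1\otimes1$ agree on a dense subspace. Slicing in the second variable shows the same for $S_1$ and $\tilde S_1$. By (U) for $Q$, we have $\tilde g=gz$ and $\tilde X=X+Y$, with $z\in Z$ and $Y$ in its Lie algebra. Then $\chi(z)e^{i\,d\chi(Y)}=1$ for almost all $\chi$, hence for all $\chi$. So $z=e$ and $Y=0$. ∎

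**Proof of Theorem A(1).** Dividing by the centre finitely many times gives a connected group whose Lie algebra is compact semisimple or zero. This group is compact by Weyl's theorem, and all the groups along the way are unimodular. Apply Lemma 2.2 and then Proposition 3.1 repeatedly. ∎

## 4. Motion groups: proof of Theorem A(2)

By Proposition 3.1(b) and (c) with $Z$ discrete, it suffices to prove tameness and (U) for $G=V\rtimes K$. Here $V=\mathbb R^m$, and $K$ is a torus acting orthogonally, with Haar measure of mass $1$. We regard each $\chi\in\widehat K$ as a character of $G$, and write
$$R_s\xi(x)=\xi(xs),\qquad \hat\xi(k,\nu)=\int_V\xi(kn)e^{-i\nu\cdot n}\,dn .$$

Let $W$ be bounded below and let $T$ be a character. The space $D$ is a Hilbert space with norm $\|\xi\|_D=\|W\xi\|$. The $R_s$ form a strongly continuous unitary representation on $D$ and commute with $T$.

### Step 1. A bilinear identity

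We show that there is a homomorphism $\gamma:\widehat K\to\mathbb C^\times$ with
$$\int_G T\eta\;T\eta'\;\chi=\gamma(\chi)\int_G\eta\,\eta'\chi\qquad(\eta,\eta'\in D,\ \chi\in\widehat K).\tag{4.1}$$
The case $\chi=1$ is the identity (1.3) of [GT].

For $\phi\in\mathcal H$, put $\eta^\phi(x)=\int\eta(xs)\phi(s)\,ds$. By (1.1), $U(\xi\otimes\eta)$ lies in $D\otimes\mathcal H$ and has norm at most $\|\xi\|_D\|\eta\|_D$ there. Slice in the second variable and use (1.2). For $\xi,\eta\in D$ and any orthonormal family $(\phi_j)$, this gives
$$\xi\eta^\phi\in D,\qquad T(\xi\eta^\phi)=T\xi\,(T\eta)^\phi,\qquad \sum_j\|\xi\eta^{\phi_j}\|_D^2\le\|\xi\|_D^2\|\eta\|_D^2.\tag{4.2}$$

Let $D_\chi(r)$ consist of the $\xi\in D$ such that $R_k\xi=\chi(k)\xi$ for $k\in K$, and $\hat\xi(k,\nu)=0$ for $|\nu|>r$. These spaces are cut out by commuting spectral projections of $R|_K$ and $R|_V$. Their span $\mathcal D$ is therefore dense in $D$.

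Choose a Schwartz function $h_r$ on $V$ whose Fourier transform is $1$ on the ball of radius $r$, and put $\phi(kn)=\overline{\chi(k)}h_r(n)$. For $\eta\in D_\chi(r)$ we have $\eta^\phi=\eta$ and $(T\eta)^\phi=T\eta$. Hence
$$\|\xi\eta\|_D\le C_r\|\xi\|_D\|\eta\|_D,\qquad T(\xi\eta)=T\xi\,T\eta\qquad(\xi\in D,\ \eta\in D_\chi(r)).\tag{4.3}$$
The constant $C_r=\|h_r\|_2$ does not depend on $\chi$.

Fix $\xi$ in one of the spaces $D_\psi(r)$ with $T\xi\ne0$. Let $\eta,\eta'\in\mathcal D$, and enlarge $r$ to bound their frequencies too. Choose an orthonormal basis $(\phi_j)$ of $\mathcal H$ consisting of eigenvectors for $\lambda(K)$. Then $\phi_j'=\chi\bar\phi_j$ is another such basis.

Each of the functions $\xi\eta^{\phi_j}$ and $\xi\eta'^{\phi'_j}$ lies in a single space $D_\theta(2r)$. By (4.2), (4.3) and Cauchy–Schwarz, the series
$$\sum_j(\xi\eta^{\phi_j})(\xi\eta'^{\phi_j'})$$
converges absolutely in $D$. By Parseval's identity, its pointwise sum is
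$$\xi(x)^2\int\eta(xs)\eta'(xs)\chi(s)\,ds=\xi(x)^2\,\overline{\chi(x)}\int\eta\eta'\chi .$$
Applying $T$ term by term and using Parseval again gives
$$T\Big(\xi^2\bar\chi\int\eta\eta'\chi\Big)=(T\xi)^2\bar\chi\int T\eta\,T\eta'\,\chi .$$

Since $\int\eta\eta'\chi$ is not always zero, we have $\xi^2\bar\chi\in D$ and $T(\xi^2\bar\chi)=\gamma(\chi)(T\xi)^2\bar\chi$ for a scalar $\gamma(\chi)$. The last display now gives (4.1) on $\mathcal D$, and hence on $D$.

The functions $\xi^2\bar\chi$ belong to $\mathcal D$. Applying (4.3) to $(\xi^2\bar\chi_1)(\xi^2\bar\chi_2)=\xi^2(\xi^2\bar\chi_1\bar\chi_2)$ shows that $\gamma$ is multiplicative. Also $\gamma(1)=1$, because $T(\xi^2)=(T\xi)^2$.

### Step 2. The form of $T$

As in [GLLST], the last part of the identification is a Cauchy functional equation.

Let $M_\gamma$ be the closed Fourier multiplier on $L^2(K)$ with $M_\gamma\bar\chi=\gamma(\chi)\bar\chi$. Its graph $\mathcal M$ consists of the pairs $(f,f')$ with $\int f'\chi=\gamma(\chi)\int f\chi$ for all $\chi$. Put $\mathcal A=\mathcal M\cap C(K)^2$. By Fejér's theorem, $\mathcal A$ is the uniform closure of the span of the pairs $(\bar\chi,\gamma(\chi)\bar\chi)$. So $\mathcal A$ is a closed unital subalgebra of $C(K)^2$, and $\mathcal A\mathcal M\subset\mathcal M$.

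Choose right $K$-invariant $\eta,\eta'\in\mathcal D$ with $\int\eta\eta'=1$, and put $F=\eta\eta'\in\mathcal D$. Both $F$ and $TF=T\eta\,T\eta'$ are integrable and right $K$-invariant. By (4.1), both have integral $1$. Thus
$$\hat F(k,\nu)=v(k\nu),\qquad \widehat{TF}(k,\nu)=v'(k\nu),$$
where $v,v'\in C_c(V)$ and $v(0)=v'(0)=1$. For $\xi\in D$, define pairs of functions of $k\in K$ by
$$u_\nu=\big(v(k\nu),\,v'(k\nu)\big),\qquad w_\nu=\big(\hat\xi(k,\nu),\,\widehat{T\xi}(k,\nu)\big).$$

By translation invariance, (4.3) also applies to multiplication by $R_nF$ for $n\in V$. So (4.1) gives
$$\int T\xi\prod_{i=1}^pR_{n_i}TF\;\chi=\gamma(\chi)\int\xi\prod_{i=1}^pR_{n_i}F\;\chi .$$
As a function of $(n_1,\dots,n_p)$, the integral on the right is the inverse Fourier transform of the integrable function
$$(\nu_1,\dots,\nu_p)\mapsto\int_K\chi(k)\,\hat\xi\Big(k,-\sum_i\nu_i\Big)\prod_iv(k\nu_i)\,dk .$$
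The integral on the left has the same form. By uniqueness of Fourier transforms,
$$u_{\nu_1}\cdots u_{\nu_p}\,w_{-\nu_1-\dots-\nu_p}\in\mathcal M\quad\text{for a.e. }(\nu_1,\dots,\nu_p).\tag{4.4}$$

Take $\xi=F$ and $p=2$. By continuity, $u_\mu u_\nu u_{-\mu-\nu}\in\mathcal A$ for all $\mu,\nu$. Since $u_0=(1,1)$, the power series for the logarithm gives $\delta>0$ such that
$$\log u_\mu+\log u_\nu+\log u_{-\mu-\nu}\in\mathcal A\qquad(|\mu|,|\nu|,|\mu+\nu|<\delta).$$
Consequently each of the continuous functions
$$\ell_\chi(\nu)=\int_K\chi(k)\big(\log v'(k\nu)-\gamma(\chi)\log v(k\nu)\big)\,dk\qquad(|\nu|<\delta)$$
satisfies $\ell_\chi(\mu)+\ell_\chi(\nu)+\ell_\chi(-\mu-\nu)=0$. It is therefore odd and locally additive, so it extends to a real-linear map $V\to\mathbb C$.

We have $\ell_\chi(k\nu)=\overline{\chi(k)}\ell_\chi(\nu)$. Since $V$ is finite-dimensional, only finitely many $\ell_\chi$ are nonzero. Put $\ell=\sum_\chi\ell_\chi$. Then $\int\chi(k)\ell(k\nu)\,dk=\ell_\chi(\nu)$ for every $\chi$, which says that
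$$\log u_\nu-(0,\ell(k\nu))\in\mathcal A\qquad(|\nu|<\delta).$$
Its exponential $u_\nu\cdot(1,e^{-\ell(k\nu)})$ is invertible in $\mathcal A$.

Multiply (4.4) by the inverses of these elements, for $|\nu_i|<\delta$. We get $(1,e^{-\ell(k\nu)})\,w_\nu\in\mathcal M$ for a.e. $\nu$ with $|\nu|<p\delta$. As $p$ is arbitrary,
$$\widehat{T\xi}(k,\nu)=e^{\ell(k\nu)}\big(M_\gamma\hat\xi(\cdot,\nu)\big)(k)\quad\text{a.e.}\tag{4.5}$$

### Step 3. Identification with the complexification

Write $\ell(\nu)=-i\,n_0\cdot\nu$ and $\gamma(\chi)=\chi(k_0)$, with $z=n_0k_0\in G_{\mathbb C}=V_{\mathbb C}\rtimes K_{\mathbb C}$. Let $\Pi(z)$ be the closed operator defined by (4.5) on its maximal domain. We have shown that $T\subset\Pi(z)$.

Directly from the definition, $\Pi(g)=\lambda(g)$ and $\lambda(g)\Pi(z)=\Pi(gz)$ for $g\in G$. For $a\in V$, the pair $(e^{-ia\cdot k\nu},e^{-i(k_0a)\cdot k\nu})$ is the exponential of an element of $\mathcal A$. Hence $\Pi(z)\lambda(a)=\Pi(za)$.

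Regard $Y\in\mathfrak k$ as a skew-symmetric operator on $V$. Every $X\in\mathfrak g$ is uniquely of the form
$$X=\operatorname{Ad}(a)(Y+b)=Y+b-Ya,\qquad Y\in\mathfrak k,\ b\in\ker Y,\ a\in(\ker Y)^\perp .$$
Since $Y$ and $b$ commute, functional calculus gives $e^{i\partial\lambda(Y+b)}=\Pi(\exp i(Y+b))$. Conjugating by $\lambda(a)$ and multiplying by $\lambda(g)$, we obtain
$$S(g,X)=\Pi(g\exp iX).$$

The $V_{\mathbb C}$-component of $\exp iX$ is $a+ib-e^{iY}a$, whose imaginary part is $b-(\sin Y)a$. The operator $\sin Y$ is invertible on $(\ker Y)^\perp$, since its eigenvalues there are $i\sinh\theta$ with $\theta\neq0$ real. So $(g,X)\mapsto g\exp iX$ is a bijection $G\times\mathfrak g\to G_{\mathbb C}$. This proves tameness.

For (U), note that $S(g,X)^*=S(g^{-1},\operatorname{Ad}(g)X)$ is again of the form $\Pi(z')$. Its domain contains all $\xi$ with $\hat\xi(k,\nu)=\chi(k)h(\nu)$, where $h\in C_c(V)$, and its values on these vectors determine $z'$. If two of the operators agree on a dense subspace, their adjoints agree on these vectors. So their parameters coincide. This completes the proof of Theorem A. ∎

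## 5. Exponential growth: proof of Theorem B

We build the domain of $W$ from functions with an expansion in far-apart left translates of the values $f(z_k)$ of a holomorphic function $f$. The function determines $f$, and evaluating $f$ gives the new characters.

### Almost multiplicative projections

Choose $X_0\in\mathfrak g$ such that the largest real part of an eigenvalue of $\operatorname{ad}X_0$ is $1$. Let $Y=Y_1+iY_2$, with $Y_1\neq0$, be an eigenvector for an eigenvalue $\alpha$ with $\operatorname{Re}\alpha=1$. Since $2$ is not an eigenvalue, $[Y,\bar Y]=0$. So $Y_1$ and $Y_2$ commute.

Let $N$ be the normal operator with real part $i\partial\lambda(Y_1)$ and imaginary part $i\partial\lambda(Y_2)$. Put
$$a_s=\lambda(\exp sX_0),\qquad P_t=1_{[0,e^{-t}]}(|N|)\qquad(s,t\in\mathbb R).$$
Then $\Gamma(N)$ is the closure of $N\otimes1+1\otimes N$. Also $a_sNa_s^*=e^{\alpha s}N$, so that $a_s^*P_ta_s=P_{t-s}$.

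The operator $\operatorname{ad}X_0$ is invertible on the abelian subalgebra spanned by $Y_1$ and $Y_2$. Hence $\operatorname{Ad}(\exp tY_1)X_0=X_0-t[X_0,Y_1]$ tends to infinity as $|t|\to\infty$. For $\eta\in C_c(G)$, the function $t\mapsto\langle\lambda(\exp tY_1)\eta,\eta\rangle$ therefore has compact support. So the spectral measure of $\operatorname{Re}N$ at $\eta$ has bounded density, and
$$\|P_t\eta\|^2\le C_\eta e^{-t}\qquad(\eta\in C_c(G)).\tag{5.1}$$
In particular $N$ is injective.

Let $\mathcal S=\operatorname{dom}\partial\lambda(X_0)$, with the Hilbert norm $\|\xi\|_{\mathcal S}^2=\|\xi\|^2+\|\partial\lambda(X_0)\xi\|^2$. Each $a_s$ is unitary on $\mathcal S$.

**Lemma 5.1.** *Let $\Delta_t=\Gamma(P_t)-P_t\otimes P_t$. For $\zeta\in\mathcal S\otimes\mathcal H$,*
$$\int_{\mathbb R}\|\Delta_t\zeta\|^2dt\le2\|\zeta\|^2_{\mathcal S\otimes\mathcal H}.$$

*Proof.* Let $\mu_\zeta$ be the joint spectral measure of $N\otimes1$ and $1\otimes N$ at $\zeta$. By Tonelli's theorem, the left side equals
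$$\int\Big|\log\frac{|z_1+z_2|}{\max(|z_1|,|z_2|)}\Big|\,d\mu_\zeta(z_1,z_2).$$
With $y=\log|z_1|-\log|z_2|$, the quotient lies between $1-e^{-|y|}$ and $1+e^{-|y|}$. So the integrand is at most
$$\beta(y)=-\log(1-e^{-|y|}),\qquad\text{and}\qquad\int_{\mathbb R}\beta=\pi^2/3 .$$

Let $M$ be the self-adjoint operator corresponding to $y$. It satisfies $(a_s\otimes1)M(a_s\otimes1)^*=M+s$. By the Stone–von Neumann theorem, $\mathcal H\otimes\mathcal H$ is a space of vector-valued $L^2$ functions on $\mathbb R$, on which $M$ is multiplication by $y$ and $a_s\otimes1$ is translation. In this model $\mathcal S\otimes\mathcal H$ is the Sobolev space $H^1$. Therefore
$$\int\beta(y)\|\zeta(y)\|^2dy\le\frac{\pi^2}{3}\sup_y\|\zeta(y)\|^2\le\frac{\pi^2}{6}\|\zeta\|^2_{\mathcal S\otimes\mathcal H}.\qquad∎$$

### An auxiliary space of holomorphic functions

Let $\mathbb B$ be the closed unit ball of $\ell^2$. For a Hilbert space $\mathcal K$, let $\mathcal E(\mathcal K)$ be the Hilbert space of functions
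$$f(z)=\sum_{n\ge1}f_n(z^{\otimes n})\quad(z\in\mathbb B),\qquad \|f\|^2=\sum_{n\ge1}n^2\|f_n\|_{HS}^2<\infty,$$
where $f_n:\operatorname{Sym}^n\ell^2\to\mathcal K$ is Hilbert–Schmidt. By Cauchy–Schwarz,
$$\|f(z)\|\le2\|z\|\,\|f\|.\tag{5.2}$$

The map $f\otimes f'\mapsto f(\cdot)\otimes f'(\cdot)$ extends to a bounded operator
$$\mathcal E(\mathcal K)\otimes\mathcal E(\mathcal K)\to\mathcal E(\mathcal K\otimes\mathcal K)\tag{5.3}$$
on the Hilbert tensor product. Indeed, an element with components $F_{ij}$ has squared norm $\sum i^2j^2\|F_{ij}\|_{HS}^2$. Its image has components $F_n=\sum_{i+j=n}F_{ij}|_{\operatorname{Sym}^n\ell^2}$, and
$$n^2\|F_n\|_{HS}^2\le\sum_{i+j=n}\Big(\frac1i+\frac1j\Big)^2\sum_{i+j=n}i^2j^2\|F_{ij}\|_{HS}^2\le7\sum_{i+j=n}i^2j^2\|F_{ij}\|_{HS}^2 .$$

### The operator $W_0$

For $k\ge1$ put
$$r_k=2^{-k!},\qquad m_k=r_{k+1}^{-1}=r_k^{-(k+1)},\qquad I_k=[m_k,2m_k],\qquad s_k=3m_k .$$
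The intervals $I_k$ are disjoint. Let $(w_k)$ list a countable dense subset of $\mathbb B$, with each point occurring infinitely often, and put $z_k=r_kw_k$.

Let $\mathcal G$ be the space of pairs $(\xi,f)\in\mathcal S\oplus\mathcal E(\mathcal S)$ for which
$$\|(\xi,f)\|^2=\|\xi\|_{\mathcal S}^2+\|f\|^2+\sum_k\int_{I_k}\big\|P_t\big(\xi-a_{s_k}f(z_k)\big)\big\|^2dt\tag{5.4}$$
is finite. By Fatou's lemma, $\mathcal G$ is a Hilbert space.

**Lemma 5.2.**

(a) *If $(0,f)\in\mathcal G$, then $f=0$.*

(b) *If $\eta\in C_c^\infty(G)$, then $(\eta,0)\in\mathcal G$.*

(c) *If $\eta\in C_c^\infty(G)$, $e\in(\ell^2)^*$ and $f(z)=e(z)\eta$, then $(\xi,f)\in\mathcal G$ for some $\xi$.*

*Proof.* (a) For $t\in I_k$ we have $a_{s_k}^*P_ta_{s_k}\ge P_{-m_k}$. So $m_k\|P_{-m_k}f(z_k)\|^2$ is bounded in $k$.

Suppose $f_n$ is the first nonzero coefficient of $f$. Choose $w$ in the dense set with $f_n(w^{\otimes n})\ne0$. Along the indices with $w_k=w$, we have $r_k^{-n}f(z_k)\to f_n(w^{\otimes n})$, while $P_{-m_k}\to1$ strongly. So $m_kr_k^{2n}=r_k^{2n-k-1}$ is bounded along these indices, which is false.

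(b) This follows from (5.1).

(c) The series $\xi=\sum_la_{s_l}f(z_l)$ converges in $\mathcal S$. Let $k\ge2$ and $t\in I_k$. Estimate the terms with $l<k$ by (5.1), and those with $l>k$ by their norms. This gives
$$\big\|P_t(\xi-a_{s_k}f(z_k))\big\|^2\le C\big(e^{-(m_k-3m_{k-1})}+r_{k+1}^2\big).$$
After multiplication by $|I_k|=m_k$, the right side is summable. ∎

Let $D$ be the set of first coordinates of elements of $\mathcal G$. By (a), each $\xi\in D$ has a unique partner $f_\xi$. So $D$ is a Hilbert space with norm $\|\xi\|_D=\|(\xi,f_\xi)\|\ge\|\xi\|$. By (b), it is dense in $\mathcal H$.

The closed quadratic form $\|\xi\|_D^2$ is invariant under the right regular representation. Hence $\|\xi\|_D=\|W_0\xi\|$ for a self-adjoint operator $W_0\ge1$ with domain $D$, affiliated with $VN(G)$. For $z\in\mathbb B$ define
$$T_z:D\to\mathcal H,\qquad T_z\xi=f_\xi(z).$$
This operator is bounded on $D$ and commutes with right translations.

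### The weight inequality

The construction (5.4) can be performed for any multiple of $\lambda$, and it commutes with direct sums. Since $U$ identifies $\lambda\otimes\lambda$ with $\lambda\otimes1$, performing it for $\lambda\otimes\lambda$ produces $\Gamma(W_0)$ and $\Gamma(T_z)$.

Explicitly, let $\mathcal S'$ be the domain of the generator of $a_s\otimes a_s$, with its graph norm. Suppose that $\zeta\in\mathcal S'$, $F\in\mathcal E(\mathcal S')$, and
$$\|\zeta\|_{\mathcal S'}^2+\|F\|^2+\sum_k\int_{I_k}\big\|\Gamma(P_t)\big(\zeta-(a_{s_k}\otimes a_{s_k})F(z_k)\big)\big\|^2dt\tag{5.5}$$
is finite. Then $\zeta\in\operatorname{dom}\Gamma(W_0)$, the expression (5.5) equals $\|\Gamma(W_0)\zeta\|^2$, and $\Gamma(T_z)\zeta=F(z)$.

Given $\zeta=\sum_i\xi_i\otimes\eta_i\in D\odot D$, take
$$F(z)=\sum_if_{\xi_i}(z)\otimes f_{\eta_i}(z).$$
The inclusion $\mathcal S\otimes\mathcal S\subset\mathcal S'$ is bounded, because $1+(x+y)^2\le2(1+x^2)(1+y^2)$. Together with (5.3), this bounds the first two terms of (5.5) by $C\|\zeta\|_{D\otimes D}^2$.

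For the third term, define $J_k:D\to\mathcal S$ by $J_k\xi=a_{s_k}f_\xi(z_k)$. By (5.2), $\|J_k\|\le2r_k\le1$. The vector in the integrand is
$$\begin{aligned}\Gamma(P_t)\big(\zeta-(J_k\otimes J_k)\zeta\big)={}&\Delta_t\zeta-\Delta_t(J_k\otimes J_k)\zeta\\&+\big(P_t(1-J_k)\otimes P_t\big)\zeta+\big(P_tJ_k\otimes P_t(1-J_k)\big)\zeta .\end{aligned}$$
We estimate $\sum_k\int_{I_k}\|\cdot\|^2dt$ for each of these four vectors.

- The first contributes at most $2\|\zeta\|_{D\otimes D}^2$, by Lemma 5.1 and the disjointness of the $I_k$.
- The second contributes at most $2\sum_k(2r_k)^4\|\zeta\|_{D\otimes D}^2$, by Lemma 5.1 applied for each $k$.
- The third and fourth each contribute at most $\|\zeta\|_{D\otimes D}^2$. To see this, discard the contraction $P_t$ or $P_tJ_k$ from $D$ to $\mathcal H$, and expand $\zeta$ in an orthonormal basis of $D$ in that factor. Then use $\sum_k\int_{I_k}\|P_t(1-J_k)\xi\|^2dt\le\|\xi\|_D^2$, which is part of (5.4).

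We have proved that, for a constant $C_0\ge1$ and all $\zeta\in D\odot D$,
$$\|\Gamma(W_0)\zeta\|\le C_0\|(W_0\otimes W_0)\zeta\|,\qquad \Gamma(T_z)\zeta=(T_z\otimes T_z)\zeta .$$
Hence $W=C_0W_0$ is a weight, and every nonzero $T_z$ is a character for it.

### The characters

By Lemma 5.2(c), the map $z\mapsto T_z$ is injective, and $T_z\ne0$ for $z\ne0$. By Lemma 5.2(b), $T_z$ vanishes on the dense subspace $C_c^\infty(G)$. A closable operator with dense kernel is zero, so $T_z$ is not closable for $z\ne0$. In particular, it is not a restriction of any $S(g,X)$.

The operator $\sigma_z=T_zW^{-1}$ has a nonzero kernel, whereas $\kappa(\omega)\omega$ is injective. So (1.3) fails for $\sigma_z$.

Finally, the power series shows that $z\mapsto\sigma_z$ is Lipschitz in operator norm on $\|z\|\le\frac12$. It therefore embeds every compact subset of $\{0<\|z\|\le\frac12\}$ homeomorphically in $\operatorname{Spec}A(G,W)$. One such subset is a Hilbert cube. This proves Theorem B. ∎

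## 6. Consequences

**Proof of Corollary C.** By Theorem B, a tame group has polynomial growth. Conversely, suppose all $\operatorname{ad}X$ have purely imaginary spectrum.

- If $G$ is exponential solvable, there are no nonzero imaginary eigenvalues, so $\mathfrak g$ is nilpotent by Engel's theorem.
- If $G$ is reductive, then $\mathfrak g$ is compact.
- If $\dim G\le3$, then $\mathfrak g$ is nilpotent, $\mathfrak{su}(2)$ or $\mathfrak e(2)$. In the last case $G$ covers its adjoint group $E(2)$.

In each case Theorem A applies. ∎

**Proof of Corollary D.** We use a support argument, following the approach of [GT] to extended weights. The restriction $\lambda|_H$ is a multiple of the regular representation of $H$. So $W$ is a weight, and its cocycle is $\Omega=(\iota\otimes\iota)(\Omega_H)$.

The operators whose Eymard support [E] lies in a given closed set form a weak* closed subspace. By separate weak* continuity of multiplication, $\Gamma(a)b$ is supported in $\{(x,y):x^{-1}y\in H\}$ whenever $a\in VN(G)$ and $b\in(\iota\otimes\iota)(VN(H\times H))$.

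For a character $\sigma$, apply this to $\Gamma(\sigma)\Omega=\sigma\otimes\sigma$, whose support is $\operatorname{supp}\sigma\times\operatorname{supp}\sigma$. We get $\operatorname{supp}\sigma\subset gH$ for some $g$. An operator supported in $H$ belongs to $\iota(VN(H))$ by [TT]. So $\sigma=\lambda(g)\iota(\sigma_H)$, and $\sigma_H$ is a character for $W_H$. Conversely, every operator of this form is a character. Now apply Theorem A to $H$. ∎

**Example.** The spectrum of the weight $W_t=e^{t\sqrt{-\partial\lambda(\Delta)}}$ on $\widetilde E(2)$ was left open in [GLLST]. The regular representation decomposes over $r>0$ and $\tau\in[0,1)$ into spaces with orthonormal basis $e^{ip\theta}$, $p\in\tau+\mathbb Z$. On these vectors $W_t$ acts by $e^{t\sqrt{p^2+r^2}}$.

Write $g\exp iX=(n_0,\theta_0)\in\mathbb C^2\rtimes\mathbb C$. The computation in Step 3 of Section 4 gives
$$S(g,X)e^{ip\theta}=e^{ir\,n_0\cdot(\cos\theta,\sin\theta)}e^{ip(\theta-\theta_0)}.$$
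Put $\Phi(p,r)=r|\operatorname{Im}n_0|+p\operatorname{Im}\theta_0-t\sqrt{p^2+r^2}$. Estimating the two factors separately gives $\|S(g,X)W_t^{-1}\|\le\sup e^{\Phi}$. Testing on basis vectors gives the lower bound $c\sup(1+r)^{-1/4}e^{\Phi}$, with $c>0$. Since $\Phi$ is positively homogeneous, Theorem A yields
$$\operatorname{Spec}A(\widetilde E(2),W_t)\cong\{(n_0,\theta_0):|\operatorname{Im}n_0|^2+(\operatorname{Im}\theta_0)^2\le t^2\}.$$
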